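\documentclass[11pt,b5paper,notitlepage]{article}
\usepackage[b5paper,margin={0.5in,0.65in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,indentfirst,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}
\newtheorem{Mthm}{Theorem}
\renewcommand{\theMthm}{\Alph{Mthm}}
\numberwithin{equation}{section}

\newcommand{\Vbb}{\mathbb V}
\newcommand{\Ubb}{\mathbb U}
\newcommand{\Wbb}{\mathbb W}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\scr}{\mathscr}
\newcommand{\mc}{\mathcal}
\newcommand{\fk}{\mathfrak}
\newcommand{\wtd}{\widetilde}
\newcommand{\id}{\mathbf 1}
\newcommand{\im}{\mathbf i}
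\newcommand{\tbf}{\mathbf t}
\newcommand{\pbf}{\mathbf p}
\newcommand{\sbf}{\mathbf s}
\newcommand{\vbf}{\mathbf v}
\newcommand{\ybf}{\mathbf y}
\newcommand{\Res}{\operatorname{Res}}

\title{Permutation-twisted Conformal Blocks without Sewing:\\
A Short Proof of the Twisted/Untwisted Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\Vbb$ be an $\Nbb$-graded vertex operator algebra. Gui proved that the genus-$0$ conformal blocks among $\otimes$-factorizable permutation-twisted $\Vbb^{\otimes n}$-modules coincide with the untwisted $\Vbb$-conformal blocks on a branched covering of the sphere. His proof depends on multiple propagation and on the theorem that propagation commutes with sewing. We give a short proof that uses neither. Its ingredients are the locality of vertex operators, two classical facts about compact Riemann surfaces, and interpolation in a finite-dimensional space of functions. The same proof covers base curves of any genus and twisted modules that are not $\otimes$-factorizable.
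\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations from permutation orbifolds}

Let $\Vbb$ be a vertex operator algebra (VOA), and let permutations of $E=\{1,\dots,n\}$ act on $\Ubb=\Vbb^{\otimes n}$. Barron, Dong and Mason \cite{BDM02} built permutation-twisted $\Ubb$-modules out of $\Vbb$-modules by means of the maps $t\mapsto t^k$. The global version of this construction should identify twisted conformal blocks on a curve with untwisted ones on an $n$-sheeted covering. That picture appears in Bantay's work \cite{Ban02}, and in topological form in that of Barmeier and Schweigert \cite{BS11}.

For VOAs the identification is the Main Theorem of Gui \cite{Gui21}, who derived the permutation-twisted fusion rules from it. We know of no other proof of the full statement. The case of one untwisted and two twisted modules was treated by formal calculus in \cite{DLXY24}. More recently, Du \cite{Du26} has used branched coverings to obtain identities for twisted intertwining operators of general finite groups.

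\subsection{Main result: a short proof of the correspondence}

\subsubsection*{The statement}

Let $\fk P$ be a connected compact Riemann surface $X$ with marked points $S=\{x_1,\dots,x_N\}$, local coordinates, and paths to a base point. An action of $\Gamma=\pi_1(X\setminus S)$ on $E$ gives a monodromy $g_j$ at each $x_j$. It also gives a branched covering $\varphi:C\to X$, marked at $\Sigma=\varphi^{-1}(S)$. We write $\fk X$ for $C$ with its marked points and local coordinates. Attach a $\Vbb$-module $\Wbb_p$ to each $p\in\Sigma$. Then $\mc W_j=\bigotimes_{\varphi(p)=x_j}\Wbb_p$ is a $g_j$-twisted $\Ubb$-module.

\begin{Mthm}[Cf. Thm. \ref{main}]\label{A}
On the space $\bigotimes_j\mc W_j=\bigotimes_p\Wbb_p$, the twisted $\Ubb$-conformal blocks for $\fk P$ and the untwisted $\Vbb$-conformal blocks for $\fk X$ are the same linear functionals.
\end{Mthm}

Gui's theorem is the case where $X=\Pbb^1$ and the loops around the $x_j$ determined by the paths generate $\Gamma$. As in his work, $\Vbb$ need not be rational, $C_2$-cofinite, or of CFT type. We also allow any base $X$ and non-factorizable modules. Both extensions are listed as future directions in \cite{Gui21}, and neither needs an additional step in the proof.

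\subsubsection*{The idea}

The hard direction starts from a block $\phi$ on $C$. One inserts $v_1,\dots,v_n\in\Vbb$ at the $n$ points $y_1,\dots,y_n$ of a fibre of $\varphi$, and has to expand the result as the fibre approaches a branch point. Several of the $y_a$ are then equally far from one marked point, so radially ordered expansions do not apply. Gui resolves this by sewing spheres onto $C$ and invoking \cite[Thm. 9.1]{Gui24}, according to which sewing and propagation commute.

We remove the poles first. For a meromorphic function $f$ on $C$ with poles only in $\Sigma$, and for large $d$, consider
\[
T=\prod_{a<b}\big(f(y_a)-f(y_b)\big)^{2d}\cdot\phi\big(Y(v_1,y_1)\cdots Y(v_n,y_n)w\big),
\]
at first as a family of formal series at the points of $\Sigma^n$. By locality the operators can be reordered. Moving one of them to the right bounds the poles in its variable. Moving it to the left shows that $T$ is a global meromorphic function of that variable. So in each variable $T$ lies in a fixed finite-dimensional space, and hence \emph{$T$ is a finite sum of products of functions of one variable}. Such a sum can be restricted to the fibres of $\varphi$ with no question of convergence. It remains to divide by the prefactor, which is nonzero on a given fibre as soon as $f$ separates the points of that fibre.

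\subsubsection*{What is borrowed}

The genus-$0$ statement and all the definitions are from \cite{Gui21}, but no result proved in \cite{Gui21} or \cite{Gui24} is used. The existence of $n$-point functions on a curve is well known. It is usually obtained by propagation; see \cite{Zhu94}, \cite[Ch. 10]{FB04}, \cite{Gui24}, and, for modules of tensor powers, \cite{GZ23}. Extending one-point functions by the strong residue theorem is taken from \cite{FB04}. Clearing poles by locality is the classical route to rationality on the sphere and to products of fields \cite{FHL93,Li96,BM13}. The interpolation argument is standard linear algebra. Our contribution is to combine these devices so that propagation and sewing drop out of the proof of Thm. \ref{A}. We do not revisit the second theorem of \cite{Gui21}, which is about sewing and factorization themselves.

\subsection{Outline}

Chapter 1 proves the statement about $T$ (Thm. \ref{finite}). Chapter 2 sets up the twisted side and proves Thm. \ref{A}. Its appendix, which the proof does not use, derives the formula for the twisted vertex operators from the description in \cite{BDM02}.

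\section{General results}

\subsection{The setting}

The VOA $\Vbb=\bigoplus_{m\in\Nbb}\Vbb(m)$ has finite-dimensional weight spaces, and $\Vbb^{\le d}=\bigoplus_{m\le d}\Vbb(m)$. For a vector space $W$ and $\tbf=(t_1,\dots,t_n)$, put
\[
W((\tbf))=W[[t_1,\dots,t_n]][t_1^{-1},\dots,t_n^{-1}].
\]
Linear maps act on series coefficientwise. The symbol $\star\Sigma$ allows poles of any order along $\Sigma$.

Every Riemann surface $C$ carries the \textbf{sheaf of VOA} $\scr V_C$, a union of vector bundles $\scr V_C^{\le d}$ with fibres $\Vbb^{\le d}$ \cite[Ch. 6]{FB04}. Each locally injective holomorphic function trivializes it. The transition from the $\eta'$-trivialization to the $\eta$-trivialization at a point $x$ is
\[
c_0^{L_0}\exp\Big(\sum_{m>0}c_mL_m\Big),\qquad\text{where}\quad
\eta-\eta(x)=c_0\exp\Big(\sum_{m>0}c_m\xi^{m+1}\partial_\xi\Big)\xi
\]
and $\xi=\eta'-\eta'(x)$. Consequently, the vacuum $\id$ is a global section, sections pull back along local biholomorphisms, and the sheaf of $\Ubb=\Vbb^{\otimes n}$ is $\scr U_C=\scr V_C^{\otimes n}$.

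Let $\mc U_k(t)$ be the transition from the $t^k$-trivialization to the $t$-trivialization on $\Cbb^\times$. Expanding $t(1+\xi/t^k)^{1/k}-t$ gives $c_0=t^{1-k}/k$ and $c_m\in\Cbb t^{-km}$. Hence
\begin{equation}\label{laurent}
\mc U_k(t)^{\pm1}\,\Vbb^{\le d}\subset\Vbb^{\le d}[t,t^{-1}].
\end{equation}

From now on $C$ is compact, possibly disconnected, and $\Sigma\subset C$ is a finite set meeting every component. A local coordinate, always called $t$, is fixed at each $p\in\Sigma$. Let $R=H^0(C,\scr O_C(\star\Sigma))$. We need two classical facts.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} If $\scr E$ is a holomorphic vector bundle and $Z\subset C\setminus\Sigma$ is finite, then sections in $H^0(C,\scr E(\star\Sigma))$ take arbitrary prescribed values on $Z$.
\item\label{II} (Strong residue theorem.) If $h_p\in\Cbb((t))$, $p\in\Sigma$, satisfy $\sum_p\Res_p h_p\theta=0$ for all $\theta\in H^0(C,\omega_C(\star\Sigma))$, then the $h_p$ are the Laurent expansions of an element of $R$.
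\end{enumerate}
Fact \ref{I} follows from the vanishing of $H^1(C,\scr E(m\Sigma-Z))$ for large $m$. For \ref{II}, Serre duality gives, for each $m\ge1$, an element of $R$ that agrees with every $h_p$ modulo $t^m$. Any two of these differ by a holomorphic function on $C$ vanishing on $\Sigma$, so they are all equal.

\subsection{Conformal blocks for untwisted modules}\label{untw}

Let $\Wbb$ be a vector space with mutually commuting weak $\Vbb$-module structures $Y_p$, $p\in\Sigma$. The basic example is $\Wbb=\bigotimes_p\Wbb_p$. We extend $Y_p(\cdot,t)$ linearly over $\Cbb((t))$. If $s$ is a meromorphic section of $\scr V^{\le d}_C$ or $\scr V^{\le d}_C\otimes\omega_C$, then $Y_p(s,t)$ means $Y_p(\cdot,t)$ applied to the Laurent expansion of $s$ at $p$ in the $t$-trivialization.

\begin{df}
A linear functional $\phi:\Wbb\to\Cbb$ is an \textbf{(untwisted) conformal block} if
\begin{equation}\label{ward}
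\sum_{p\in\Sigma}\Res_{t=0}\phi\big(Y_p(\sigma,t)w\big)=0
\end{equation}
for all $w\in\Wbb$, $d\in\Nbb$ and $\sigma\in H^0(C,\scr V_C^{\le d}\otimes\omega_C(\star\Sigma))$.
\end{df}

For $\pbf=(p_1,\dots,p_n)\in\Sigma^n$ and a given $d$, set
\[
\Delta_\pbf=\prod_{a<b,\ p_a=p_b}(t_a-t_b)^{2d}.
\]

\begin{lm}[Locality]\label{local}
Let $s_1,\dots,s_n\in\Vbb^{\le d}((t))$, $w\in\Wbb$ and $Q\in\Delta_\pbf\cdot\Cbb((\tbf))$. Then
\[
Q\cdot Y_{p_1}(s_1,t_1)\cdots Y_{p_n}(s_n,t_n)w
\]
belongs to $\Wbb((\tbf))$ and does not depend on the order of the operators.
\end{lm}

\begin{proof}
In any order, the product lies in a space of iterated Laurent series. That space is a $\Cbb((\tbf))$-module with $\Wbb((\tbf))$ as a submodule. By linearity we may therefore assume $s_a\in\Vbb^{\le d}$ and $Q=\Delta_\pbf$. For $u,v\in\Vbb^{\le d}$ and $m\ge2d$ we have $Y(u)_mv=0$, since its weight is negative. The commutator formula then gives $(t_a-t_b)^{2d}[Y_p(u,t_a),Y_p(v,t_b)]=0$, so the order is irrelevant. Placing the $a$-th operator next to $w$ bounds the powers of $t_a$ from below.
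\end{proof}

\subsection{Correlation functions with their poles removed}

An element $F\in R^{\otimes n}$ is a function on $(C\setminus\Sigma)^n$. It has an expansion $F_\pbf\in\Cbb((\tbf))$ at each $\pbf\in\Sigma^n$, obtained by expanding the $a$-th tensor factor at $p_a$ in the variable $t_a$. These expansions determine $F$.

\begin{thm}\label{finite}
Let $\phi$ be a conformal block. Fix $w\in\Wbb$, $d\in\Nbb$ and $f\in R$, and put
\begin{equation}\label{D}
D(q_1,\dots,q_n)=\prod_{a<b}\big(f(q_a)-f(q_b)\big)^{2d}\ \in R^{\otimes n}.
\end{equation}
Then $D_\pbf\in\Delta_\pbf\cdot\Cbb((\tbf))$ for all $\pbf$. For every $n$-tuple $\sbf$ of sections $s_a\in H^0(C,\scr V_C^{\le d}(\star\Sigma))$ there is a unique $T^\sbf\in R^{\otimes n}$ such that
\begin{equation}\label{T}
T^\sbf_\pbf=\phi\big(D_\pbf\cdot Y_{p_1}(s_1,t_1)\cdots Y_{p_n}(s_n,t_n)w\big)\qquad\text{for all }\pbf\in\Sigma^n.
\end{equation}
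It is invariant under simultaneous permutations of the sections and the variables.
\end{thm}

\begin{proof}
For any $h\in\Cbb((t))$, the series $h(t_a)-h(t_b)$ is divisible by $t_a-t_b$ in $\Cbb((\tbf))$. So $\Delta_\pbf$ divides $D_\pbf$, and Lemma \ref{local} applies to the right side of \eqref{T}. As $\Sigma^n$ is finite, some $m$ bounds the pole orders of all these series in all variables.

Let $I=\Sigma\times\Zbb$. By taking Laurent coefficients, regard $R$ as a space of functions on $I$, and regard the right sides of \eqref{T} as a single function $T$ on $I^n$. We claim that if all arguments but the $a$-th are fixed, then $T$ belongs to the finite-dimensional space $R_m=H^0(C,\scr O_C(m\Sigma))$.

Move the $a$-th operator to the far left. Expand $D$ as a polynomial in $f(q_1),\dots,f(q_n)$, and absorb each power of $f(q_b)$ into $s_b$. Fix $p_b$ and take the coefficient of a fixed power of $t_b$, for all $b\ne a$. What remains is a finite sum of families
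\[
\Big(\phi\big(Y_p(f^rs_a,t)w'\big)\Big)_{p\in\Sigma},
\]
where $r\in\Nbb$ and $w'\in\Wbb$ do not depend on $p$. By \eqref{ward} with $\sigma=f^rs_a\otimes\theta$, each family satisfies the hypothesis of \ref{II}, and so lies in $R$. The sum has poles of order at most $m$, which proves the claim.

The evaluations at points of $I$ span $R_m^*$. Choose $i_1,\dots,i_M\in I$ whose evaluations form a basis, and let $h_1,\dots,h_M$ be the dual basis of $R_m$. Then $h=\sum_\nu h(i_\nu)h_\nu$ for every $h\in R_m$. Applying this identity in each argument in turn gives
\[
T=\sum_{\nu_1,\dots,\nu_n}T(i_{\nu_1},\dots,i_{\nu_n})\,h_{\nu_1}\otimes\cdots\otimes h_{\nu_n}\ \in R^{\otimes n}.
\]
The last assertion follows from uniqueness, Lemma \ref{local}, and the symmetry of $D$.
\end{proof}

\section{Relating twisted and untwisted conformal blocks}

Sections \ref{cover} and \ref{modules} recall the definitions of \cite{Gui21}, written on the universal cover. The proof occupies Sections \ref{forward} and \ref{backward}.

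\subsection{The permutation covering}\label{cover}

The data $\fk P$ consist of a connected compact Riemann surface $X$, a nonempty set $S=\{x_1,\dots,x_N\}\subset X$, and, for each $j$, the following:
\begin{itemize}
\item a coordinate $\eta_j:W_j\xrightarrow{\simeq}\{|z|<r_j\}$ centred at $x_j$, with $W_j\cap S=\{x_j\}$;
\item a path $\gamma_j$ in $X\setminus S$ from a point of $W_j$ where $\eta_j>0$ to a common base point.
\end{itemize}
Let $\epsilon_j$ be the anticlockwise $\eta_j$-circle through $\gamma_j(0)$, and put $\alpha_j=[\gamma_j^{-1}\epsilon_j\gamma_j]\in\Gamma=\pi_1(X\setminus S)$. Paths are composed from left to right. Fix an action of $\Gamma$ on $E=\{1,\dots,n\}$, let $g_j$ be the permutation given by $\alpha_j$, and put $K=n!$.

Realize the universal cover $\pi:\mc P\to X\setminus S$ as the space of homotopy classes of paths ending at the base point, so that $\Gamma$ acts on the right. On the half plane $H_j=\{\ell:\operatorname{Re}\ell<\log r_j\}$, let $\iota_j:H_j\to\mc P$ be the lift of $\ell\mapsto\eta_j^{-1}(\exp\ell)$ that sends the real number $\log\eta_j(\gamma_j(0))$ to $[\gamma_j]$. Since $[\epsilon_j\gamma_j]=[\gamma_j]\alpha_j$,
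\begin{equation}\label{iota}
\iota_j(\ell-2\pi\im)=\iota_j(\ell)\alpha_j.
\end{equation}
Functions of $z$ near $x_j$ are understood as functions of $\ell=\log z\in H_j$. In particular, $z^{1/k}=\exp(\ell/k)$.

The quotient of $\mc P\times E$ by $(x\mu,a)\sim(x,\mu a)$, $\mu\in\Gamma$, is an $n$-sheeted covering of $X\setminus S$. Write $y_a(x)$ for the class of $(x,a)$. The $n$ points over $\pi(x)$ are then $y_1(x),\dots,y_n(x)$, and
\begin{equation}\label{deck}
y_a(x\mu)=y_{\mu a}(x).
\end{equation}

By \eqref{iota} and \eqref{deck}, the part of the covering over $W_j\setminus\{x_j\}$ consists of one punctured disc for each $g_j$-orbit. Choose an element $e$ in every orbit. If the orbit has size $k$, its disc has the coordinate $t$ defined by $t(y_e(\iota_j(\log z)))=z^{1/k}$. Adding the centres of all these discs gives a compact Riemann surface $C$ and a branched covering $\varphi:C\to X$, with $\eta_j\circ\varphi=t^k$ on each disc. The \textbf{permutation covering} $\fk X$ is $C$ with the marked points $\Sigma=\varphi^{-1}(S)$ and the coordinates $t$. Each component of $C$ maps onto $X$, so it meets $\Sigma$.

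Fix $j$; we suppress it in the following notation. For $a=g_j^me$, let $k_a$ be the size of the orbit of $a$ and $p_a$ the centre of the corresponding disc. Then
\begin{equation}\label{tau}
t\big(y_a(\iota_j(\log z))\big)=\tau_a(z):=\exp(-2\pi\im m/k_a)\,z^{1/k_a}.
\end{equation}
Put $\pbf=(p_1,\dots,p_n)$ and $\tau=(\tau_1,\dots,\tau_n)$. In the notation of \cite[Sec. 2.1]{Gui21}, we have $y_a([\lambda])=\Psi_\lambda(a)$, $p_a=\Upsilon(\langle g_j\rangle a)$ and $t=\wtd\eta_{j,e}$.

\subsection{Twisted vertex operators and the Main Theorem}\label{modules}

Let $\Wbb$ be as in Sec. \ref{untw}. A permutation $g$ acts on $\Ubb$ and $\scr U_X$ by moving the $a$-th tensor factor to position $ga$. We write $v^{(a)}$ for the tensor with $v$ in position $a$ and $\id$ elsewhere.

Fix $j$. For $v_1,\dots,v_n\in\Vbb^{\le d}((z))$, put $\wtd v_a(t)=\mc U_{k_a}(t)v_a(t^{k_a})$. This is the pullback of $v_a$ to the disc at $p_a$, written in the $t$-trivialization. The \textbf{twisted vertex operator} is defined by
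\begin{equation}\label{Yg}
\boxed{\ Q(\tau(z))\,Y^{g_j}(v_1\otimes\cdots\otimes v_n,z)w=
\Big(Q\cdot\prod_{a=1}^nY_{p_a}(\wtd v_a,t_a)\,w\Big)\Big|_{\tbf=\tau(z)}\ }
\end{equation}
with $Q=\Delta_\pbf$. This makes sense: by Lemma \ref{local} the right side lies in $\Wbb((z^{1/K}))$, and $\Delta_\pbf(\tau(z))$ is a nonzero monomial. Substitution respects multiplication by $\Cbb((\tbf))$, so \eqref{Yg} holds for every $Q\in\Delta_\pbf\cdot\Cbb((\tbf))$. It follows that $Y^{g_j}$ is independent of $d$ and is $\Cbb((z))$-linear in each $v_a$. From \eqref{Yg} and $\tau_{g_ja}(z)=\tau_a(e^{-2\pi\im}z)$ we also read off
\begin{gather}
Y^{g_j}(v^{(a)},z)=Y_{p_a}\big(\mc U_{k_a}(t)v,t\big)\big|_{t=\tau_a(z)}\qquad(v\in\Vbb),\label{one}\\
Y^{g_j}(g_ju,z)=Y^{g_j}(u,e^{-2\pi\im}z)\qquad(u\in\Ubb).\label{mono}
\end{gather}

When $\Wbb=\bigotimes_p\Wbb_p$, the operator $Y^{g_j}$ acts on the factor $\mc W_j=\bigotimes_{\varphi(p)=x_j}\Wbb_p$. Its matrix coefficients are products over the $g_j$-orbits. The factor belonging to an orbit of size $k$ is the rational $k$-point function of $\Wbb_p$, in the $t^k$-trivialization, evaluated at the $k$-th roots $\tau_a(z)$ of $z$. This is the definition of $\mc W_j$ in \cite[Sec. 2.2]{Gui21}. The proof below uses only \eqref{Yg}, and never the twisted module axioms.

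An $\scr O_{\mc P}$-linear map $\Phi:\scr U_{\mc P}\to\scr O_{\mc P}$ is a holomorphic family of functionals $\Phi_x$ on the fibres $\scr U_X|_{\pi(x)}$. For $u\in\Ubb$, let $\Phi^j(u,z)$ be the value of $\Phi_{\iota_j(\log z)}$ on the vector represented by $u$ in the $\eta_j$-trivialization.

\begin{df}\label{twisted}
A linear functional $\phi:\Wbb\to\Cbb$ is a \textbf{twisted conformal block} for $\fk P$ if for each $w\in\Wbb$ there is an $\scr O_{\mc P}$-linear map $\Phi:\scr U_{\mc P}\to\scr O_{\mc P}$ with these properties:
\begin{enumerate}[label=(\alph*)]
\item\label{a} For all $j$ and $u\in\Ubb$, the series $\phi(Y^{g_j}(u,z)w)$ converges absolutely and locally uniformly on $H_j$ to $\Phi^j(u,z)$.
\item\label{b} $\Phi_{x\mu}=\Phi_x\circ\mu$ for all $x\in\mc P$ and $\mu\in\Gamma$.
\end{enumerate}
\end{df}

\begin{rem}
Suppose \ref{a} holds. By \eqref{iota} and \eqref{mono}, condition \ref{b} holds for $\mu=\alpha_j$ on the open set $\iota_j(H_j)$, hence on the connected space $\mc P$. So \ref{b} is automatic when the $\alpha_j$ generate $\Gamma$, which is the standing assumption of \cite{Gui21}. Def. \ref{twisted} is then the definition in \cite[Sec. 1.3]{Gui21}, with $\Phi=\wr\phi(\cdot,\cdot,w)$. There the series is ordered by weights, but for homogeneous $u,w$ this is the order by powers of $z$, and the conditions are linear in $u$ and $w$. For general $\fk P$, condition \ref{b} is the one proposed in \cite[Rem. 2.5]{Gui21}.
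\end{rem}

\begin{thm}[Main Theorem]\label{main}
A linear functional $\phi:\Wbb\to\Cbb$ is an untwisted conformal block for $\fk X$ exactly when it is a twisted conformal block for $\fk P$.
\end{thm}

\subsection{Untwisted blocks are twisted blocks}\label{forward}

Let $\phi$ be an untwisted conformal block, and fix $w\in\Wbb$ and $d\in\Nbb$. By a \textbf{solution} we mean a meromorphic section $\Phi$ of the dual of $(\scr V_{\mc P}^{\le d})^{\otimes n}$ that satisfies \ref{b}, and satisfies \ref{a} for all $u\in(\Vbb^{\le d})^{\otimes n}$ when $|z|$ is small. Since $\mc P$ is connected, there is at most one solution. Given any $o\in X\setminus S$, Steps 1 and 2 produce a solution that is holomorphic along $\pi^{-1}(o)$.

\begin{proof}[\textbf{Step 1}]
By \ref{I} on $C$, choose $f\in R$ taking $n$ distinct values on $\varphi^{-1}(o)$. By \ref{I} on $X$, choose a finite set $B\subset H^0(X,\scr V_X^{\le d}(\star S))$ whose values at $o$ form a basis of the fibre. For $v\in B$, the pullback $\varphi^*v$ is meromorphic at $\Sigma$ by \eqref{laurent}. For $\vbf=(v_1,\dots,v_n)\in B^n$, let $D$ and $T^\vbf$ be given by Thm. \ref{finite} with $s_a=\varphi^*v_a$. Put $\ybf=(y_1,\dots,y_n)$ and define
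\begin{equation}\label{Phi}
\boxed{\ \Phi_x(v_1\otimes\cdots\otimes v_n)=\frac{T^\vbf(\ybf(x))}{D(\ybf(x))}\ }
\end{equation}
The numerator and the denominator are holomorphic on $\mc P$. By the choice of $f$, the denominator does not vanish on $\pi^{-1}(o)$. The tensors $v_1\otimes\cdots\otimes v_n$ form a frame near $o$, and hence a basis over the field of meromorphic functions on $X$. Thus \eqref{Phi} defines a meromorphic section $\Phi$, holomorphic along $\pi^{-1}(o)$. Condition \ref{b} follows from \eqref{deck} and the symmetry of $T^\vbf$ and $D$.
\end{proof}

\begin{proof}[\textbf{Step 2}]
Fix $j$ and take $x=\iota_j(\log z)$ with $|z|$ small. Both $T^\vbf$ and $D$ are finite sums of products of meromorphic functions of one variable. So by \eqref{tau}, the numerator and denominator of \eqref{Phi} are the sums of the convergent Laurent series $T^\vbf_\pbf(\tau(z))$ and $D_\pbf(\tau(z))$ in $z^{1/K}$. The second series is nonzero, because $D\circ\ybf$ is a nonzero holomorphic function on the connected space $\mc P$.

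Expand each $v_a$ at $x_j$ in the $\eta_j$-trivialization. The expansion of $\varphi^*v_a$ at $p_a$ is then $\wtd v_a$. Comparing \eqref{T} with \eqref{Yg} for $Q=D_\pbf$, we get
\[
T^\vbf_\pbf(\tau(z))=D_\pbf(\tau(z))\cdot\phi\big(Y^{g_j}(v_1\otimes\cdots\otimes v_n,z)w\big).
\]
Laurent series that converge near $0$ form a field. Hence $\phi(Y^{g_j}(v_1\otimes\cdots\otimes v_n,z)w)$ converges for small $|z|$, and its sum is \eqref{Phi}. Each $u\in(\Vbb^{\le d})^{\otimes n}$, viewed as a constant section on $W_j$, is a linear combination of the tensors $v_1\otimes\cdots\otimes v_n$ with coefficients meromorphic at $x_j$. So $\Phi$ is a solution.
\end{proof}

\begin{proof}[\textbf{Step 3}]
The solution is unique and $o$ was arbitrary, so the solution is holomorphic on all of $\mc P$. By uniqueness again, the solutions for different $d$ are compatible. They define $\Phi:\scr U_{\mc P}\to\scr O_{\mc P}$ satisfying \ref{b}. The function $\Phi^j(u,z)$ has period $2\pi\im K$ in $\log z$ for small $|z|$, hence on all of $H_j$. It is therefore a holomorphic function of $z^{1/K}$ on the punctured disc of radius $r_j^{1/K}$. Its Laurent series, which is $\phi(Y^{g_j}(u,z)w)$, converges absolutely and locally uniformly there. This is \ref{a}.
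\end{proof}

\subsection{Twisted blocks are untwisted blocks}\label{backward}

\begin{proof}[\textbf{End of the proof of Thm. \ref{main}}]
Let $\phi$ be a twisted conformal block. Fix $w$ and the corresponding $\Phi$, and let $\sigma\in H^0(C,\scr V_C^{\le d}\otimes\omega_C(\star\Sigma))$. Each $y_a:\mc P\to C$ is a local biholomorphism, so
\[
\theta_a=\Phi\big((y_a^*\sigma)^{(a)}\big)
\]
is a holomorphic $1$-form on $\mc P$. By \eqref{deck} and \ref{b}, the map $x\mapsto x\mu$ pulls $\theta_a$ back to $\theta_{\mu a}$. Hence $\sum_a\theta_a$ descends to a holomorphic $1$-form $\theta$ on $X\setminus S$.

Fix $j$. By \eqref{laurent}, near $p_a$ we can write $\sigma$ in the $t$-trivialization as a finite sum $\sum_i h_i(t)\,\mc U_{k_a}(t)v_i\,dt$, with $v_i\in\Vbb$ and $h_i$ meromorphic. By \ref{a} and \eqref{one}, for small $|z|$,
\[
\iota_j^*\theta_a=\sum_ih_i(\tau_a(z))\,\Phi^j(v_i^{(a)},z)\,d\tau_a(z)
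=\phi\big(Y_{p_a}(\sigma,t)w\big)\big|_{t=\tau_a(z)},
\]
and the last series converges. Let $z$ go once around a small circle. As $a$ runs through a $g_j$-orbit, the arcs traced by the $\tau_a(z)$ join up to one full circle about $p_a$. Therefore
\[
\Res_{x_j}\theta=\sum_{\varphi(p)=x_j}\Res_{t=0}\phi\big(Y_p(\sigma,t)w\big).
\]
Summing over $j$ and applying the residue theorem on $X$ gives \eqref{ward}.
\end{proof}

\renewcommand{\thesubsection}{\thesection.A}
\subsection{Comparison with the modules of Barron, Dong and Mason}

In \cite{BDM02} a twisted module is specified by its fields \eqref{one}; the operator $\Delta_k(z)$ of that paper is $\mc U_k(z^{1/k})$. We check that this description forces \eqref{Yg}.

\begin{pp}\label{unique}
If $Y'$ is a weak $g_j$-twisted $\Ubb$-module structure on $\Wbb$ satisfying \eqref{one}, then $Y'=Y^{g_j}$.
\end{pp}

\begin{proof}
We use the product formula for twisted modules \cite[Prop. 3.2]{BM13}. It says that for $u,u'\in\Ubb$ and large $L$, the series $(z_1-z)^LY'(u,z_1)Y'(u',z)w$ lies in $\Wbb((z_1^{1/K},z^{1/K}))$, and that its Taylor expansion at $z_1=z+\xi$ is $\xi^LY'(Y(u,\xi)u',z)w$.

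Let $v_1,\dots,v_n\in\Vbb^{\le d}$ and $u_c=\id^{\otimes(c-1)}\otimes v_c\otimes\cdots\otimes v_n$. Let $Q_c$ be the product of those factors of $\Delta_\pbf$ that involve only $t_c,\dots,t_n$, and put $P_c=Q_c\prod_{a\ge c}Y_{p_a}(\wtd v_a,t_a)w$. We show by descending induction on $c$ that
\[
Q_c(\tau(z))\,Y'(u_c,z)w=P_c(\tau(z)).
\]
The case $c=n$ is \eqref{one}. The case $c+1$, together with \eqref{one}, gives
\[
Q_c\cdot Y'(v_c^{(c)},z_1)Y'(u_{c+1},z)w=P_c
\]
at $t_c=\tau_c(z_1)$ and $t_a=\tau_a(z)$ for $a>c$. Multiply by $(z_1-z)^L$, expand at $z_1=z+\xi$, cancel $\xi^L$, and set $\xi=0$. Since $Y(v_c^{(c)},\xi)u_{c+1}=u_c+O(\xi)$, this is the case $c$. The case $c=1$ is \eqref{Yg}.
\end{proof}

\begin{rem}
By \cite{BDM02}, if $g$ is a $k$-cycle, then every weak $g$-twisted $\Vbb^{\otimes k}$-module carries a weak $\Vbb$-module structure for which \eqref{one} holds. Apply this to an arbitrary weak $g_j$-twisted $\Ubb$-module $\mc W_j$, one orbit at a time. The resulting $\Vbb$-actions $Y_p$ commute by the twisted commutator formula, and Prop. \ref{unique} recovers the twisted module from them. So Thm. \ref{main}, with $\Wbb=\bigotimes_j\mc W_j$, applies to all permutation-twisted modules, whether $\otimes$-factorizable or not.
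\end{rem}

\end{document}
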